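\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\csy}{\mathrm{csy}}
\newcommand{\ci}{\mathrm{I}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Eigenvalues and Coboundary Expansion\\ of Flag Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni, Berger and Meshulam proved that the $k$-th real cohomology of the flag complex $X(G)$ of an $n$-vertex graph vanishes once the spectral gap $\lambda_2(G)$ exceeds $\frac{k}{k+1}n$. We show that the same threshold governs the coboundary expansion $h^k$, with arbitrary coefficients.

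\medskip\noindent
{\bf Theorem:} If $\eps>0$ and $\lambda_2(G)\ge\frac{k+\eps}{k+1}n$, then $h^k(X(G);R)\ge c_k\eps^{2k+2}n$ for every abelian group $R$.

\medskip\noindent
The threshold cannot be lowered. With a larger power of $\eps$, it suffices to assume the bound for the average of $\lambda_2(G),\dots,\lambda_{k+2}(G)$. Under the hypothesis of the theorem we also show that the integral homology of $X(G)$ vanishes up to dimension $k$ even after any family of faces of codegree less than $4^{-k-3}\eps^2n$ is deleted.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on a set $V$ of $n\ge2$ vertices, and let $0=\lambda_1(G)\le\dots\le\lambda_n(G)$ be the eigenvalues of its Laplacian $L_G$. The cliques of $G$ form a simplicial complex $X(G)$, the {\it flag complex} of $G$. Write $\mu_k(G)$ for the smallest eigenvalue of the reduced $k$-dimensional Laplacian of $X(G)$. Aharoni, Berger and Meshulam \cite{ABM} proved that $k\mu_k(G)\ge(k+1)\mu_{k-1}(G)-n$, and hence that
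\begin{equation}\label{abm}
\mu_k(G)\ge(k+1)\lambda_2(G)-kn .
\end{equation}
In particular $\tilde H^k(X(G);\Rea)=0$ when $\lambda_2(G)>\frac{k}{k+1}n$. Lew \cite{Lew24} sharpened (\ref{abm}) to
\begin{equation}\label{lew}
\mu_k(G)\ge\lambda_2(G)+\dots+\lambda_{k+2}(G)-kn ,
\end{equation}
and versions of (\ref{abm}) for other complexes appear in \cite{Lew17,SY,BK}. All of these results use Hodge theory, and so concern real cochains and the Euclidean norm. Here we prove counterparts of (\ref{abm}) and (\ref{lew}) for arbitrary coefficients and the Hamming norm.

Let $R$ be an abelian group, and let $d_k:C^k(X;R)\to C^{k+1}(X;R)$ be the coboundary operator of the augmented cochain complex of $X$. For a $k$-cochain $\phi$, let $\|\phi\|$ be the number of $k$-simplices on which $\phi$ is nonzero, and let $\|\phi\|_{\csy}=\min_\psi\|\phi-d_{k-1}\psi\|$. The $k$-th {\it coboundary expansion} of $X$ is
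$$h^k(X;R)=\min\left\{\frac{\|d_k\phi\|}{\|\phi\|_{\csy}}~:~\phi\in C^k(X;R),\ \|\phi\|_{\csy}\ne0\right\},$$
with $\min\emptyset=\infty$. This parameter originates in work of Linial and Meshulam \cite{LM}, Meshulam and Wallach \cite{MW}, and Gromov \cite{Gr}. It is positive exactly when $\tilde H^k(X;R)=0$. Throughout, $k\ge0$ and $0<\eps\le1$, and $c_k,c_k'$ are positive constants that depend only on $k$. We prove

\begin{theorem}\label{main}
If $\lambda_2(G)\ge\frac{k+\eps}{k+1}n$, then for every abelian group $R$
$$h^k(X(G);R)\ge c_k\,\eps^{2k+2}\,n .$$
\end{theorem}

At the price of a larger exponent, the conclusion extends to the whole range in which (\ref{lew}) gives vanishing.

\begin{theorem}\label{sums}
If $n\ge k+2$ and $\lambda_2(G)+\dots+\lambda_{k+2}(G)\ge(k+\eps)n$, then for every abelian group $R$
$$h^k(X(G);R)\ge c'_k\,\eps^{7(k+2)}\,n .$$
\end{theorem}

\noindent{\bf Remarks:}

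\smallskip\noindent
1. For $k=0$ there is the classical inequality $h^0(X(G);\Int_2)\ge\lambda_2(G)/2$ (see \cite{AM}). Whether inequalities of this kind hold in higher dimensions was asked in \cite{DK}. For general complexes they do not: Gundert and Wagner \cite{GW} constructed complexes whose higher Laplacians have a large spectral gap, but whose normalized $\Int_2$-expansion tends to zero. So Theorems \ref{main} and \ref{sums} are not formal consequences of (\ref{abm}) and (\ref{lew}).

\smallskip\noindent
2. The threshold and the order in $n$ are best possible in both theorems. Let $G$ be complete multipartite, with $k+1$ sides of size $\ell\ge2$ and one further side of size $m\le\ell$. Both hypotheses hold with equality for $\eps=m/n$. If $m=0$, then $G$ is the Tur\'an graph considered in \cite{ABM}, and $h^k=0$ for every $R\neq0$. If $m>0$, a cochain supported on a single transversal of the first $k+1$ sides shows that $h^k\le\eps n$.

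\smallskip\noindent
3. We do not determine the optimal power of $\eps$. We expect that $h^k\ge c_k\eps n$ under the hypothesis of Theorem \ref{main}, but for $k\ge1$ we can neither prove nor disprove this.

\medskip
Theorem \ref{main} is deduced from a resilience property, in which the power of $\eps$ does not depend on $k$. Let $\cf$ be a finite family of nonempty finite sets. Its {\it codegree} is
$$\cd(\cf)=\max_\tau\,|\{z\notin\tau:\tau\cup\{z\}\in\cf\}| ,$$
where $\tau$ ranges over all sets, including the empty one. For a complex $X$, let $X_\cf$ be the subcomplex of simplices that contain no member of $\cf$. We keep track of the degrees of $G$ by assuming that
\begin{equation}\label{hyp}
\lambda_2(G)\ge\frac{k+\eps}{k+1}\,n,\qquad \min_{v\in V}\deg_G(v)+1\ge\frac{k+\delta}{k+1}\,n,\qquad \eps\le\delta\le1 .
\end{equation}
Since $\lambda_2(G)\le\deg_G(v)+1$ for all $v$, the first inequality always allows the choice $\delta=\eps$.

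\begin{theorem}\label{resil}
If $G$ satisfies (\ref{hyp}) and $\cd(\cf)<4^{-k-3}\delta\eps n$, then $\tilde H_j(X(G)_\cf;\Int)=0$ for all $j\le k$.
\end{theorem}

\noindent{\bf Remark:} The closest earlier result is due to Shukla and Yogeshwaran \cite{SY}. They showed that the {\it real} $k$-th cohomology still vanishes if each $k$-simplex loses fewer than $\eps n/(k+2)$ of the $(k+1)$-simplices containing it. For fixed $k$ and $\delta=\frac12$, the order $\eps n$ in Theorem \ref{resil} is optimal. Indeed, let the complement of $G$ consist of $k+1$ disjoint copies of $K_{\ell,\ell}$ and $m\le n/2$ isolated vertices. Then (\ref{hyp}) holds with $\eps=m/n$ and $\delta=\frac12$, and deleting these $m$ vertices leaves a complex homotopy equivalent to $S^k$.

\medskip
Section \ref{s:prel} collects notation and two elementary facts. In Section \ref{s:res} we prove Theorem \ref{resil} by deforming a weighted vector representation of the complement of $G$, in such a way that all weights but one remain bounded. Theorem \ref{main} is derived from this in Section \ref{s:exp}. Theorem \ref{sums} is proved in Section \ref{s:sums} by random sampling.

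\section{Topological Preliminaries}\label{s:prel}

All complexes are finite and contain the empty simplex. A complex $Y$ is {\it $k$-acyclic} if $\tilde H_j(Y;\Int)=0$ for all $j\le k$. For $k=-1$ this says that $Y$ has a vertex, and for $k\le-2$ it always holds. By the universal coefficient theorem, a $k$-acyclic complex has $\tilde H^k(Y;R)=0$ for every $R$. We write $Y[S]$ for the subcomplex induced on $S$. For a nonempty simplex $\tau\in Y$, let $\lk_Y(\tau)$ be its link, and let $Y\setminus\tau$ consist of the simplices that do not contain $\tau$.

\begin{claim}\label{glue}
If $Y\setminus\tau$ is $k$-acyclic and $\lk_Y(\tau)$ is $(k-|\tau|)$-acyclic, then $Y$ is $k$-acyclic.
\end{claim}
\begin{proof}
The chain complex of the pair $(Y,Y\setminus\tau)$ is the augmented chain complex of the link, shifted by $|\tau|$. Hence the sequence $\tilde H_j(Y\setminus\tau)\to\tilde H_j(Y)\to\tilde H_{j-|\tau|}(\lk_Y(\tau))$ is exact.
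\end{proof}

The independent sets of a graph $H$ form a complex $\ci(H)$, and $X(G)=\ci(\overline G)$. For $1\le i\le n-1$, the $i$-th largest eigenvalue of $L_{\overline G}$ is $n-\lambda_{i+1}(G)$. We write $N(v)$ for the set of neighbors of $v$ in $H$, and $N[\tau]$ for the union of $\tau$ and the sets $N(v)$, $v\in\tau$. For a family $\cf$ put $\cf/\tau=\{F\setminus\tau:F\in\cf\}$. Braces around single vertices are omitted in these notations. If $Y=\ci(H)_\cf$ and $\tau\in Y$, then all members of $\cf/\tau$ are nonempty and
\begin{equation}\label{link}
\lk_Y(\tau)=\ci(H-N[\tau])_{\cf/\tau}.
\end{equation}

\begin{claim}\label{codeg}
$\cd(\cf/\tau)\le2^{|\tau|}\cd(\cf)$, and $\cd(\cf\cup\cf/u)\le2\cd(\cf)$ for every vertex $u$.
\end{claim}
\begin{proof}
Fix $\sigma$ and let $z\notin\sigma$. If $\sigma\cup\{z\}\in\cf/\tau$, then $z\notin\tau$ and $\sigma\cup\tau'\cup\{z\}\in\cf$ for some $\tau'\subset\tau$. Each $\tau'$ accounts for at most $\cd(\cf)$ vertices $z$. When $\tau=\{u\}$, the choice $\tau'=\emptyset$ also accounts for all $z$ with $\sigma\cup\{z\}\in\cf$.
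\end{proof}

For a vector $x\in\Rea^V$ and $S\subset V$ we write $x(S)=\sum_{v\in S}x(v)$. The unit vectors are denoted by $e_v$, and the all ones vector by $\vone$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

\section{Vector Representations and Resilience}\label{s:res}

Fix real numbers $\lambda>0$ and $a\ge1$. A {\it weighting} of a graph $H$ with vertex set $V$ is a pair $(K,w)$ with the following properties:
\begin{itemize}
\item $K$ is a positive semidefinite $V\times V$ matrix that agrees off the diagonal with the adjacency matrix of $H$;
\item $w\in\Rea^V$ is nonnegative and $Kw\le\lambda\vone$.
\end{itemize}
Thus $K$ is the Gram matrix of a vector representation of $H$ in the sense of \cite{ABM}. The entries of $K$ are nonnegative, so a weighting restricts to a weighting of every induced subgraph. Call a vertex $v$ {\it tame} if $K(v,v)\ge a$. For a tame vertex, $(Kw)(v)\le\lambda$ gives
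\begin{equation}\label{tame}
w(v)\le\lambda/a\qquad\text{and}\qquad w(N[v])\le\lambda .
\end{equation}

We will remove the vertices of $H$ one at a time and control their links, in the spirit of the deletion arguments of \cite{M03}. The next claim shows that this can be done without losing weight, and without affecting the tameness of any vertex except one chosen in advance.

\begin{claim}\label{deform}
Let $(K,w)$ be a weighting of $H$ and let $u$ be a non-isolated vertex. Then $H$ has a weighting $(K',w')$ such that $w'(V)\ge w(V)$, $K'(v,v)\ge K(v,v)$ for all $v\ne u$, and $w'(v)=0$ for some $v\ne u$.
\end{claim}
\begin{proof}
We may assume that $w(v)>0$ for all $v\ne u$. By increasing the entries $K(v,v)$ for $v\ne u$, we may also assume that $Kw=\lambda\vone-be_u$ with $b\ge0$.

Write $K$ as the Gram matrix of vectors $P(v)$. Let $p$ be the component of $P(u)$ orthogonal to the span of the other vectors, and put $s=p\cdot p$. Then $p=\sum_vx(v)P(v)$ for some $x\in\Rea^V$ with $x(u)=1$, and
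$$Kx=se_u .$$
The matrix $K-se_ue_u^T$ is the Gram matrix obtained when $P(u)$ is replaced by $P(u)-p$, so it is positive semidefinite. Computing $x^TKw$ in two ways gives $\lambda x(V)-b=sw(u)$, hence $x(V)\ge0$.

If $v$ is a neighbor of $u$, then $0=(Kx)(v)=1+\sum_{z\ne u}K(v,z)x(z)$. So $x$ has a negative coordinate. Let $t>0$ be maximal with $w+tx\ge0$, and set
$$w'=w+tx,\qquad K'=K-\frac{ts}{w(u)+t}\,e_ue_u^T .$$
Then $K'\succeq K-se_ue_u^T\succeq0$ and $K'w'=Kw+tse_u-tse_u=Kw$. Moreover $w'(V)\ge w(V)$, and $w'$ vanishes at a vertex other than $u$.
\end{proof}

\begin{claim}\label{induct}
Let $r\ge0$ be an integer, let $(K,w)$ be a weighting of $H$, and let $\cd(\cf)\le\beta$. Then $\ci(H)_\cf$ is $(r-1)$-acyclic in each of the following cases.
\begin{itemize}
\item[$(A_r)$] All vertices are tame, and $w(V)>r\lambda+4^r\beta\lambda/a$.
\item[$(B_r)$] Some vertex $u$ lies in no member of $\cf$, all other vertices are tame, and $w(V)>r\lambda+\frac12 4^r\beta\lambda/a$.
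\end{itemize}
\end{claim}
\begin{proof}
In case $(A_r)$ we have $|V|>\beta$ by (\ref{tame}), while $\cf$ contains at most $\beta$ singletons. So $\ci(H)_\cf$ has a vertex. In case $(B_r)$ it has the vertex $u$. This settles $r=0$. Now let $r\ge1$, and assume both cases for all smaller values of $r$ and all $\beta$.

\smallskip
{\it Case $(B_r)$.} We use induction on $|V|$. If $u$ is isolated in $H$, then $\ci(H)_\cf$ is a cone with apex $u$. Otherwise Claim \ref{deform} lets us assume that $w(v)=0$ for some $v\ne u$. Then $H-v$ satisfies $(B_r)$, so $\ci(H-v)_\cf$ is $(r-1)$-acyclic. If $\{v\}\in\cf$, this is the whole complex.

If $\{v\}\notin\cf$, the link of $v$ is $\ci(H-N[v])_{\cf/v}$. We have $\cd(\cf/v)\le2\beta$, and by (\ref{tame})
$$w(V\setminus N[v])>(r-1)\lambda+4^{r-1}(2\beta)\lambda/a .$$
The link is therefore $(r-2)$-acyclic, by $(A_{r-1})$ if $u\in N[v]$ and by $(B_{r-1})$ otherwise. Claim \ref{glue} completes this case.

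\smallskip
{\it Case $(A_r)$.} Choose $u\in V$ with $\{u\}\notin\cf$, and list the members of $\cf/u$ as $\tau_1,\dots,\tau_m$. For $0\le i\le m$ put
$$\cf^i=\cf\cup\{\tau_1,\dots,\tau_i\},\qquad Y_i=\ci(H)_{\cf^i}.$$
By Claim \ref{codeg}, $\cf/u$ and all the families $\cf^i$ have codegree at most $2\beta$. Every member of $\cf$ contains a member of $\cf/u$, so $Y_m=\ci(H)_{\cf/u}$. This complex is $(r-1)$-acyclic by $(B_r)$, applied with $2\beta$ in place of $\beta$.

Suppose that $Y_i$ is $(r-1)$-acyclic for some $i\geq1$. If $\tau_i\notin Y_{i-1}$, then $Y_{i-1}=Y_i$. Otherwise $Y_i=Y_{i-1}\setminus\tau_i$. Put $j=|\tau_i|\ge1$. Then $\cd(\cf^{i-1}/\tau_i)\le2^{j+1}\beta\le4^j\beta$, and by (\ref{tame})
$$w(V\setminus N[\tau_i])>(r-j)\lambda+4^{r-j}(4^j\beta)\lambda/a .$$
If $j\le r$, then (\ref{link}) and $(A_{r-j})$ show that the link of $\tau_i$ in $Y_{i-1}$ is $(r-j-1)$-acyclic. If $j>r$, this holds trivially. By Claim \ref{glue}, $Y_{i-1}$ is $(r-1)$-acyclic. Descending to $Y_0=\ci(H)_\cf$ finishes the proof.
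\end{proof}

We now prove Theorem \ref{resil} in a slightly stronger form, which allows more singletons and pairs in $\cf$. Put
\begin{equation}\label{thr}
t_0=t_1=\frac{\eps n}{4(k+1)},\qquad t_j=4^{-k-3}\delta\eps n\quad\text{for } j\ge2 .
\end{equation}

\begin{proposition}\label{strong}
Let $G$ satisfy (\ref{hyp}), and let $\cf$ be a family of nonempty subsets of $V$. Suppose that for each $j\ge0$, every $j$-set lies in fewer than $t_j$ members of $\cf$ of size $j+1$. Then $X(G)_\cf$ is $k$-acyclic.
\end{proposition}
\begin{proof}
Put $r=k+1$ and $\lambda=(1-\eps/2)n/r$. Let $H$ be obtained from $\overline G$ by adding the two-element members of $\cf$ as edges. These members form a graph with degrees below $t_1$, whose Laplacian eigenvalues are at most $2t_1$. Hence
$$\lambda_n(H)\le n-\lambda_2(G)+2t_1\le\lambda .$$
So $K=\lambda I-L_H$ and $w=\vone$ form a weighting of $H$. By (\ref{hyp}),
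$$K(v,v)=\lambda-\deg_H(v)\ge\frac nr\Big(1-\frac\eps2-(1-\delta)-\frac\eps4\Big)\ge\frac{\delta n}{4r}\ge\frac{\delta\lambda}{4}.$$

We may also assume that $K(v,v)\ge1$ for all $v$. If $H$ has an edge, this holds because comparison with a star gives $\lambda_n(H)\ge\max_v\deg_H(v)+1$. If $H$ has no edges and $n\ge2r$, it holds because $\lambda\ge1$. If $H$ has no edges and $n<2r$, then all $t_j<1$, so $\cf$ is empty and $X(G)_\cf$ is a simplex.

Thus all vertices are tame for $a=\max\{1,\delta\lambda/4\}$, and $\lambda/a\le4/\delta$. Let $V'=\{v\in V:\{v\}\notin\cf\}$, let $\cf'$ consist of the members of $\cf$ of size at least three, and put $\beta=\cd(\cf')<t_2$. Then $X(G)_\cf=\ci(H[V'])_{\cf'}$, and
$$w(V')>n-t_0\ge r\lambda+\frac{\eps n}{4}>r\lambda+4^r\beta\lambda/a .$$
Case $(A_r)$ of Claim \ref{induct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resil}]
Members of $\cf$ that are not subsets of $V$ can be discarded. Since $t_2\le t_1=t_0$, the remaining family satisfies the assumption of Proposition \ref{strong}.
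\end{proof}

\section{From Resilience to Expansion}\label{s:exp}

The support of a coboundary can be small and still have large codegree. We therefore delete, together with the support, the smaller sets on which it is concentrated. These are defined like the fat faces of Evra and Kaufman \cite{EK}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=X(G)$. We show that (\ref{hyp}) implies
\begin{equation}\label{twopar}
h^k(X;R)\ge c_k\,\eps^{k+2}\delta^k n,\qquad c_k^{-1}=4^{(k+1)(k+2)}(k+1)^2(k+3)! .
\end{equation}
The theorem is the case $\delta=\eps$.

Let $\phi\in C^k(X;R)$, and let $\cf_{k+2}$ be the support of $d_k\phi$, viewed as a family of $(k+2)$-sets. For $j=k+1,k,\dots,0$, let $\cf_j$ consist of the $j$-subsets of $V$ that lie in at least $t_j$ members of $\cf_{j+1}$. We claim that
\begin{equation}\label{cover}
\|\phi\|_{\csy}\le\sum_{j=0}^{k+1}|\cf_j|\,n^{k+1-j}.
\end{equation}

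This is clear if $\emptyset\in\cf_0$. Otherwise let $\cf$ be the family of inclusion-minimal members of $\bigcup_j\cf_j$. If a $j$-set $\tau$ lies in a member of $\cf$ of size $j+1$, then $\tau\notin\cf_j$ by minimality. So $\tau$ lies in fewer than $t_j$ such members, and $X_\cf$ is $k$-acyclic by Proposition \ref{strong}. No member of $\cf_{k+2}$ is a simplex of $X_\cf$. The restriction of $\phi$ to $X_\cf$ is therefore a cocycle, and hence equals $d_{k-1}\psi$ for some cochain $\psi$ of $X_\cf$. Extend $\psi$ to $X$ by zero. Every simplex in the support of $\phi-d_{k-1}\psi$ contains a member of some $\cf_j$ with $j\le k+1$. This proves (\ref{cover}).

Counting incidences gives $t_j|\cf_j|\le(j+1)|\cf_{j+1}|$. Since $t_i\le n$ for all $i$, it follows that for $0\le j\le k+1$
$$|\cf_j|\,n^{k+1-j}\le\frac{\|d_k\phi\|}{n}\prod_{i=j}^{k+1}\frac{(i+1)n}{t_i}\le\frac{\|d_k\phi\|}{n}\,(k+2)!\prod_{i=0}^{k+1}\frac{n}{t_i}.$$
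By (\ref{thr}) the last product equals $4^{(k+1)(k+2)}(k+1)^2\eps^{-k-2}\delta^{-k}$. Substituting in (\ref{cover}) gives (\ref{twopar}).
\end{proof}

\section{Sums of Eigenvalues}\label{s:sums}

Under the hypothesis of Theorem \ref{sums} we no longer have the bound (\ref{tame}) on individual weights. We show instead that small random induced subcomplexes are $k$-acyclic, and then fill cycles inside them.

Let $H$ be a graph on $V$ and let $w\in\Rea^V$ be nonnegative. As in \cite{Lew24}, let $L^w$ be the positive semidefinite matrix with diagonal entries $w(N(v))$, with entry $-\sqrt{w(u)w(v)}$ for each edge $uv$, and with zeros elsewhere. Let $s_r(H,w)$ be the sum of its $r$ largest eigenvalues, or of all of them if $|V|<r$. By Ky Fan's principle, $s_r(H,w)$ is the maximum of $\tr(L^w\Pi)$ over orthogonal projections $\Pi$ of rank at most $r$. This has three consequences.
\begin{itemize}
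\item[(a)] If $L^w\preceq\lambda I+Q$ with $\lambda\ge0$ and $Q\succeq0$, then $s_r(H,w)\le r\lambda+\tr Q$.
\item[(b)] Passing to an induced subgraph does not increase $s_r$. Indeed, the new matrix is a principal submatrix of $L^w$ minus a nonnegative diagonal matrix.
\item[(c)] If $w(v)=0$ and $r\ge1$, then $s_r(H,w)\ge w(N(v))+s_{r-1}(H-v,w)$, since $v$ forms a diagonal block of $L^w$.
\end{itemize}
For a symmetric matrix $Z$, let $Z_+$ be obtained by replacing its negative eigenvalues by zero. With real coefficients, the following auxiliary claim is due to Lew \cite{Lew24}. We need it over the integers.

\begin{claim}\label{qual}
If $s_r(H,w)<w(V)$, then $\ci(H)$ is $(r-1)$-acyclic.
\end{claim}
\begin{proof}
We use induction on $|V|$, for all $r$ at once. Since $w(V)>0$, the set $V$ is nonempty, which settles $r=0$. If $H$ has an isolated vertex, then $\ci(H)$ is a cone. So let $r\ge1$ and assume that there is no such vertex. Then $\tr L^w\ge w(V)>s_r(H,w)$, so the $r$-th largest eigenvalue $\lambda$ of $L^w$ exists and is positive.

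We first reduce to the case that $w$ vanishes somewhere. Suppose that $w>0$, let $W=\diag(w)$, and put
$$K=W^{-1/2}(\lambda I-L^w)W^{-1/2},\qquad Q=W^{-1/2}(L^w-\lambda I)_+W^{-1/2}.$$
The matrix $K$ agrees with the adjacency matrix off the diagonal, and $Kw=\lambda\vone$. Also $K+Q\succeq0$ and $r\lambda+\sum_vw(v)Q(v,v)=s_r(H,w)$. Choose $x\ne0$ with $Kx=0$, and fix its sign so that $\sum_vx(v)Q(v,v)\le0$. Since $\lambda x(V)=w^TKx=0$, there is a largest $t>0$ for which $w'=w+tx\ge0$. Let $W'=\diag(w')$. From $Kw'=\lambda\vone$ we get
$$L^{w'}=\lambda I-W'^{1/2}KW'^{1/2}\preceq\lambda I+W'^{1/2}QW'^{1/2}.$$
By (a), $s_r(H,w')\le s_r(H,w)$. Furthermore $w'(V)=w(V)$, and $w'$ has a zero coordinate.

So assume that $w(v)=0$. By (b) and induction, $\ci(H-v)$ is $(r-1)$-acyclic. By (b) and (c),
$$s_{r-1}(H-N[v],w)\le s_r(H,w)-w(N(v))<w(V\setminus N[v]).$$
Hence the link $\ci(H-N[v])$ is $(r-2)$-acyclic, and Claim \ref{glue} applies.
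\end{proof}

From now on $G$ satisfies the hypothesis of Theorem \ref{sums}, and
$$H=\overline G,\qquad X=X(G),\qquad r=k+1,\qquad\theta=\frac{\eps}{5r}.$$
The hypothesis says that $s_r(H,\vone)\le(1-\eps)n$. In particular $X$ is $k$-acyclic. Let $v_1,v_2,\dots$ be independent uniformly random vertices, and put $S_m=\{v_1,\dots,v_m\}$.

Eigenvalues of random principal submatrices are studied in \cite{Nik,BDDMR}. We need a one-sided estimate of this kind for Laplacians, whose diagonal entries are unbounded, and we prove it directly.

\begin{claim}\label{sample}
Let $n\ge1/\theta$. There is an integer $m_0=O_k(\eps^{-7})$ such that for all $m\ge m_0$ and every fixed $T\subset V$ with $|T|\le2k+3$,
$$\Pr\big[X[S_m\cup T]\text{ is not $k$-acyclic}\big]\le m^{-k-5}.$$
\end{claim}
\begin{proof}
Let $\lambda$ be the $r$-th largest eigenvalue of $L_H$. Put $Q=(L_H-\lambda I)_+$ and $q(v)=Q(v,v)$. Then $\lambda I-L_H+Q\succeq0$, and
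\begin{equation}\label{budget}
\deg_H(v)\le\lambda+q(v),\qquad r\lambda+q(V)\le(1-\eps)n .
\end{equation}
Let $U=\{v:q(v)\le1\}$. We define three $U\times U$ matrices. Let $M$ be the restriction of $A+Q$, where $A$ is the adjacency matrix of $H$. Let $D$ be diagonal with entries $(\lambda-\deg_H(v))/n$, and let $B=D+2\theta I$. The entries of $M$ lie in $[-2,2]$, the diagonal entries of $D$ lie in $[-\theta,1]$, and
$$B\succeq\theta I,\qquad D+M/n\succeq0 .$$

For a nonnegative vector $w$ supported on $U$, let $W$ be the corresponding diagonal $U\times U$ matrix, and set
$$M_w=W^{1/2}MW^{1/2},\qquad \Phi_w=MW^{1/2}B^{-1}(D+M_w)B^{-1}W^{1/2}M .$$
Explicitly,
\begin{align*}
\Phi_w(u,v)={}&\sum_{y\in U}w(y)\frac{M(u,y)D(y,y)M(y,v)}{B(y,y)^2}\\
&+\sum_{y,z\in U}w(y)w(z)\frac{M(u,y)M(y,z)M(z,v)}{B(y,y)B(z,z)} .
\end{align*}
Each of these fractions has absolute value at most $8/\theta^2$. For $v\in U$ let $\bar w(v)=1/n$ and $w(v)=|\{i\le m:v_i=v\}|/m$, and let both vectors vanish outside $U$. Note that $\Phi_{\bar w}\succeq0$. Consider the following conditions:
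\begin{itemize}
\item[(i)] $|\Phi_w(u,v)-\Phi_{\bar w}(u,v)|\le\theta$ for all $u,v\in S_m\cap U$;
\item[(ii)] $w(N(v))\le\bar w(N(v))+\theta$ for all $v\in S_m\cup T$;
\item[(iii)] $\sum_vw(v)(1-q(v))\ge\sum_v\bar w(v)(1-q(v))-\theta$.
\end{itemize}

{\it The conditions hold with high probability.} Fix $i,j\le m$, and condition on values of $v_i,v_j$ in $U$. Then $\Phi_w(v_i,v_j)$ is an average over the $m$ sample indices plus an average over the $m^2$ ordered pairs of indices. Apart from at most two indices and at most $5m$ pairs, each term has as its expectation the corresponding sum in $\Phi_{\bar w}(v_i,v_j)$. So the conditional expectation of $\Phi_w(v_i,v_j)$ is within $c=100/(\theta^2m)$ of $\Phi_{\bar w}(v_i,v_j)$. Changing one of the remaining sample points changes $\Phi_w(v_i,v_j)$ by at most $c$.

By McDiarmid's inequality \cite{McD}, a function of at most $m$ independent variables with this last property deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(mc^2))$. For $m\ge200\theta^{-3}$ we have $c\le\theta/2$. So the inequality in (i) fails for $v_i,v_j$ with probability at most $2\exp(-\theta^6m/20000)$. The quantities in (ii) and (iii) are averages of terms in $[0,1]$, and the same argument applies to them. Altogether the probability of a failure is at most
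$$2(m^2+m+2k+4)\exp(-\theta^6m/20000).$$
If $m\ge\eps^{-7}$, then $\theta^6m\ge(5r)^{-6}m^{1/7}$. The bound is therefore at most $m^{-k-5}$ for all $m\ge C_k\eps^{-7}$, where $C_k$ is a sufficiently large constant.

\smallskip
{\it The conditions imply acyclicity.} We first show that $B+M_w\succeq0$. If not, then $M_wx=-\mu Bx$ for some $\mu>1$ and some Euclidean unit vector $x$. The vector $y=W^{1/2}x$ is supported on $S_m\cap U$, and $\sum_v|y(v)|\le1$ by the Cauchy--Schwarz inequality. So (i) and $\Phi_{\bar w}\succeq0$ give $y^T\Phi_wy\ge-\theta$. On the other hand $B^{-1}W^{1/2}My=-\mu x$, and hence
$$y^T\Phi_wy=\mu^2x^T(D-\mu B)x\le\mu^2x^T(D-B)x\le-2\theta ,$$
a contradiction.

Now let $L^w$ be the weighted Laplacian of $H'=H[S_m\cup T]$. By (ii), its diagonal entry at $v$ is at most $\deg_H(v)/n+\theta$. Since $B+M_w\succeq0$, on the vertices of $H'$ that lie in $U$ we have
$$L^w\preceq(\lambda/n+3\theta)I+W^{1/2}QW^{1/2}.$$
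Each vertex $v\notin U$ of $H'$ has weight zero, and so forms a diagonal block of $L^w$. By (\ref{budget}), the entry of this block is at most $\lambda/n+2\theta+(q(v)-1)/n$. Thus (a) yields
$$s_r(H',w)\le r\Big(\frac\lambda n+3\theta\Big)+\sum_{v\in U}w(v)q(v)+\sum_{v\in V\setminus U}\frac{q(v)-1}{n}.$$
Together with (iii) and (\ref{budget}), this gives
$$w(V)-s_r(H',w)\ge\frac{n-q(V)-r\lambda}{n}-(3r+1)\theta\ge\eps-(3r+1)\theta>0 .$$
By Claim \ref{qual}, $X[S_m\cup T]=\ci(H')$ is $k$-acyclic.
\end{proof}

The last step averages over random chain homotopies. This method is due to Gromov \cite{Gr} and was developed in \cite{LMM,KM}.

\begin{proof}[Proof of Theorem \ref{sums}]
Since $X$ is $k$-acyclic, $h^k(X;R)\ge n^{-k-1}$. If $n<1/\theta$, this is at least $\theta^{k+2}n$, as required. So let $n\ge1/\theta$.

For $\sigma\in X$ with $|\sigma|\le k+1$, let $m(\sigma)$ be the least $m\ge0$ such that $X[S_{m'}\cup\tau]$ is $k$-acyclic for all $m'\ge m$ and all $\tau\subset\sigma$. It is almost surely finite, since $S_m$ eventually equals $V$. Put $X_\sigma=X[S_{m(\sigma)}\cup\sigma]$. These complexes are $k$-acyclic, and $X_\tau\subset X_\sigma$ whenever $\tau\subset\sigma$. Starting with the empty simplex and increasing the dimension, we can therefore choose integral chains $c(\sigma)$ of $X_\sigma$ with
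$$\partial c(\sigma)=\sigma-c(\partial\sigma),$$
where simplices are oriented and $c$ is extended linearly. Indeed, at each step the right side is a reduced cycle of $X_\sigma$ of dimension at most $k$.

Given $\phi\in C^k(X;R)$, define a $(k-1)$-cochain by $\psi(\tau)=\phi(c(\tau))$. Then $(\phi-d_{k-1}\psi)(\sigma)=d_k\phi(c(\sigma))$. This vanishes unless $X_\sigma$ contains a simplex from the support of $d_k\phi$. Taking expectations,
\begin{equation}\label{cone}
\|\phi\|_{\csy}\le\sum_{\rho:\,d_k\phi(\rho)\ne0}\ \ \sum_{\sigma\in X,\ |\sigma|=k+1}\Pr[\rho\in X_\sigma].
\end{equation}

Fix $\rho$ and $\sigma$, and write $\rho\setminus\sigma=\{z_1,\dots,z_j\}$, where $1\le j\le k+2$. If $\rho\in X_\sigma$, there are distinct indices $i_1,\dots,i_j$ such that $v_{i_l}=z_l$ for all $l$ and $t=\max_li_l\le m(\sigma)$. For a given $t$ there are at most $jt^{j-1}$ choices of indices. For each choice, the equalities $v_{i_l}=z_l$ hold with probability $n^{-j}$.

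Condition on these equalities. If $m(\sigma)\ge t$, then $X[S_{m'}\cup\tau]$ fails to be $k$-acyclic for some $m'\ge t-1$ and some $\tau\subset\sigma$. The set $S_{m'}\cup\tau$ consists of at least $m'-j$ independent uniform samples together with at most $2k+3$ fixed vertices. So for $t\ge t^*=2(m_0+k+3)$, Claim \ref{sample} bounds the conditional probability that $m(\sigma)\ge t$ by
$$2^{k+1}\sum_{m'\ge t-1}(m'-j)^{-k-5}=O_k(t^{-k-4}).$$
Consequently
$$\Pr[\rho\in X_\sigma]\le n^{-j}\Big(\sum_{t<t^*}jt^{j-1}+\sum_{t\ge t^*}O_k(t^{j-k-5})\Big)=O_k(m_0^{k+2}n^{-j}).$$
For a given $\rho$, at most $\binom{k+2}{j}n^{j-1}$ of the $k$-simplices $\sigma$ satisfy $|\rho\setminus\sigma|=j$. The inner sum in (\ref{cone}) is therefore $O_k(m_0^{k+2}/n)=O_k(\eps^{-7(k+2)}/n)$, and the theorem follows.
\end{proof}

\noindent{\bf Remark:} A standard union bound (see \cite{MW,DK}) turns these results into statements about random subcomplexes. Fix $k$, $\eps$ and a finite abelian group $R$, and let $G$ be as in Theorem \ref{sums}. Form $Y$ from the $k$-skeleton of $X(G)$ by adding each $(k+1)$-simplex of $X(G)$ independently with probability $p$. If $\tilde H^k(Y;R)\ne0$, then for some $\phi$ with $\|\phi\|=\|\phi\|_{\csy}=s\ge1$, no simplex in the support of $d_k\phi$ was added. Writing $h=h^k(X(G);R)$, the probability of this is at most $\sum_{s\ge1}(|R|n^{k+1}e^{-ph})^s$. It tends to zero when $p\ge C(k,\eps)\log n/n$. This is the same order of magnitude as the threshold for the complete graph \cite{LM,MW}.

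\end{document}
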